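# Mahler's Measure and the Dilogarithm without Borel's Regulator Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyd and Rodriguez-Villegas showed that, for a class $\mathcal A$ of two variable polynomials, $\pi\,\mathrm m(A)$ is a sum of values of the Bloch–Wigner dilogarithm, and under two further conditions a rational linear combination of normalized zeta values $V_F$. Their proof rests on the theorems of Borel and Suslin on $K_3$ and on Galois descent for the Bloch group. We prove the full theorem without these, by averaging one compactly supported function on an arithmetic quotient of $\mathrm{SL}_2$.

## Introduction

Our aim is a simpler proof of the theorem of Boyd and Rodriguez-Villegas [BRV, Theorems 1–3] that accounts for identities such as Smyth's
$$\mathrm m(x+y+1)=L'(\chi_{-3},-1).$$
The theorem says that if the symbol $\{x,y\}$ is torsion on the curve $A=0$, then $2\pi\,\mathrm m(A)=\sum\pm D(\xi_k)$. Here $D$ is the Bloch–Wigner dilogarithm and the $\xi_k$ are formal combinations of algebraic numbers. If moreover each $\xi_k$ lies in the Bloch group and its field of definition $F_k$ has exactly one complex place, then
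$$\pi\,\mathrm m(A)\in\sum_k\mathbb Q\,V_{F_k},\qquad V_F:=\frac{|\Delta_F|^{3/2}}{(2\pi)^{2[F:\mathbb Q]-2}}\,\zeta_F(2).$$

The first formula is a short computation with the formulas of Jensen and Stokes (see also [De, GM]). We repeat it in §§1–2 and claim no novelty for it. The depth of the theorem lies in the assertion that $D(\xi_k)/V_{F_k}$ is rational.

In [BRV] this is drawn from two quoted results, their Theorems A and B. Behind these stand Borel's computation of the stable cohomology of $\mathrm{SL}_N$ [Bo2], his evaluation of the regulator [Bo3], the identification of that regulator with $D$, Suslin's comparison of the Bloch group with $K_3$ [Su], and Galois descent in $K$-theory. We replace all of them by three steps.

**I.** Put $t=D(\xi_k)/V_{F_k}$. Subtract from $\xi_k$ a real multiple of a compact arithmetic 3-manifold. The result is a 3-cycle $Z$ in $\mathrm{SL}_2(\overline{\mathbb Q})$ whose Galois conjugates all have volume zero.

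**II.** Every invariant solution of the five term relation, however discontinuous, vanishes on such a cycle.

**III.** One such solution is $\varphi\circ D$, where $\varphi:\mathbb R\to\mathbb Q$ is $\mathbb Q$-linear and $\varphi(V_{F_k})=1$. Its vanishing on $Z$ reads $t=\varphi(D(\xi_k))$, so $t$ is rational.

The work is in **II**, which is proved in §§4–5. Apart from the basic properties of $D$ we quote four classical facts: the algebraic Bloch–Wigner theorem, the volume formula for arithmetic 3-manifolds, van Est's theorem for $\mathrm{SL}_2(\mathbb C)$, and reduction theory for $\mathrm{SL}_2$. None of them gives an upper bound for the homology of $\mathrm{SL}_2$ of a number field or for the rank of a Bloch group. No higher $K$-theory, Hodge theory or automorphic forms are used.

Some words on earlier work are in order. The use of arithmetic manifolds in **I** goes back to Zagier [Za]; see also [NY]. Statement **II** is a special case of a theorem of Borel and Yang [BY]. Their proof depends on Franke's theory of automorphic cohomology, and the later proof of Bader and Sauer [BS] uses filling functions and spectral gap. Hesse [He] recovers Borel's ranks for certain fields by Iwasawa theory, but ranks alone do not suffice here.

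Our proof of **II** borrows two known ideas. One is the transfer of cocycles from a lattice by integration. The other is averaging over Hecke translates, which Venkataramana [Ve] applied to the cohomology of compact locally symmetric spaces. The observation that makes the proof short is that, for a cocycle on the projective line, the integrand of the transfer vanishes near the cusps.

## 1. The class $\mathcal A$

We regard $\overline{\mathbb Q}$ as a subfield of $\mathbb C$ and tensor all exterior squares with $\mathbb Q$. Let $A(x,y)$ be an irreducible Laurent polynomial and $X$ the smooth projective model of $A=0$, with $x,y$ non-constant on $X$. Following [BRV], $A$ belongs to $\mathcal A$ if its coefficients at the vertices of the Newton polygon are roots of unity and $\{x,y\}=0$ in $K_2(\mathbb C(X))\otimes\mathbb Q$. The second condition means that there is a *triangulation*
$$x\wedge y=\sum_j n_j\;z_j\wedge(1-z_j),\qquad n_j\in\mathbb Q,\quad z_j\in\mathbb C(X)\setminus\{0,1\}.\tag{T}$$

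As is implicit in [BRV], we take these data to be defined over $\overline{\mathbb Q}$. This excludes no polynomial. Indeed, (T) gives $dx\wedge dy=0$ in $\Omega^2_{\mathbb C(X)/\overline{\mathbb Q}}$, so $x$ and $y$ are algebraically dependent over $\overline{\mathbb Q}$. Since (T) follows from finitely many multiplicative relations, the coefficients of the $z_j$ can then be specialized to $\overline{\mathbb Q}$.

Let $\mathbb Q[\overline{\mathbb Q}]$ be the vector space on symbols $[a]$, $a\in\overline{\mathbb Q}\setminus\{0,1\}$, and put $[0]=[1]=[\infty]=0$. Define $\partial[a]=a\wedge(1-a)$. The elements of $\ker\partial$ are those that represent classes in the Bloch group $B(\overline{\mathbb Q})\otimes\mathbb Q$. For $w\in X(\overline{\mathbb Q})$ put
$$\xi(w)=\sum_j n_j\,[z_j(w)].$$

Fix a local parameter at $w$. The order and the leading coefficient of a function give a homomorphism
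$$\theta:\overline{\mathbb Q}(X)^*\to\mathbb Q\oplus(\overline{\mathbb Q}^*\otimes\mathbb Q).$$
If $z(w)$ is $0$, $1$ or $\infty$, then respectively $\theta(1-z)=0$, $\theta(z)=0$ or $\theta(z)=\theta(1-z)$. Hence (T) gives
$$\theta(x)\wedge\theta(y)=\partial\xi(w).\tag{1}$$
In particular, if $x$ has a pole at $w$ and $y(w)\ne0,\infty$, then $y(w)$ is a root of unity.

## 2. Mahler measure and the dilogarithm

The Mahler measure $\mathrm m(A)$ is the mean of $\log|A|$ over the torus $|x|=|y|=1$. After multiplying by a monomial, write $A=a_0(y)\prod_j(x-x_j(y))$. A non-zero root of $a_0$ is the value of $y$ at a pole of $x$, so it is a root of unity. The leading coefficient of $a_0$ is a vertex coefficient. Thus $\mathrm m(a_0)=0$, and Jensen's formula gives
$$2\pi\,\mathrm m(A)=\sum_j\int_0^{2\pi}\log^+|x_j(e^{i\alpha})|\,d\alpha=\int_\gamma\eta(x,y).$$
Here $\eta(x,y)=\log|x|\,d\arg y-\log|y|\,d\arg x$, and $\gamma\subset X(\mathbb C)$ is the closure of $\{|y|=1,\ |x|>1\}$, oriented by increasing $\arg y$.

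This set is semialgebraic over the real algebraic numbers, so it is a finite union of arcs with algebraic end points. At a point with $|y|=1$ and $1<|x|\le\infty$ where $y$ has local degree $e$, there are $e$ arcs entering and $e$ leaving. The boundary of $\gamma$ is therefore
$$\sum_k\epsilon_k[w_k],\qquad \epsilon_k=\pm1,\quad w_k\in X(\overline{\mathbb Q}),\quad |x(w_k)|=|y(w_k)|=1,$$
with repetitions allowed. Arcs lying on the torus may be added to $\gamma$, as in [BRV]. Since $\eta$ vanishes on them, nothing below is affected.

The function $D(z)=\operatorname{Im}\mathrm{Li}_2(z)+\arg(1-z)\log|z|$ is continuous on $\mathbb P^1(\mathbb C)$ and satisfies $D(\bar z)=-D(z)$ and $dD(z)=\eta(z,1-z)$. The form $\eta$ is bimultiplicative and alternating. So by (T), the continuous function $\sum n_jD(z_j)$ on $X(\mathbb C)$ is a primitive of $\eta(x,y)$ outside a finite set. Put $\xi_k=\xi(w_k)$. Integrating along $\gamma$, and applying (1) at $w_k$, we obtain the following two statements.

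**Theorem 1.** *For $A\in\mathcal A$ we have $2\pi\,\mathrm m(A)=\sum_k\epsilon_kD(\xi_k)$, with $\xi_k\in\mathbb Q[\overline{\mathbb Q}]$.*

**Theorem 2.** *We have $\partial\xi_k=x(w_k)\wedge y(w_k)$. Thus $\xi_k$ lies in the Bloch group if and only if $x(w_k)\wedge y(w_k)=0$.*

## 3. The five term relation and volumes of cycles

A *cycle* in a group $G$ is a finite real combination $Z$ of quadruples $(g_0,\dots,g_3)\in G^4$ whose simplicial boundary $dZ$ vanishes once triples that differ by a left translation are identified. Cycles represent the classes of $H_3(G,\mathbb R)$, with $G$ taken as a discrete group.

A *cocycle* on a set $\Omega$ is a function $c:\Omega^4\to\mathbb R$ satisfying the five term relation
$$\sum_{i=0}^4(-1)^i\,c(p_0,\dots,\widehat{p_i},\dots,p_4)=0.$$
Taking all $p_i$ equal gives $c(p,p,p,p)=0$. We extend $c$ multilinearly to finite formal convex combinations of points of $\Omega$; the relation persists.

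If $\mu$ maps $G$ to such combinations, $\mu Z$ denotes the result of applying $\mu$ to every vertex of $Z$. For two maps $\mu,\mu'$ the usual subdivision of a prism gives
$$c(\mu'Z)-c(\mu Z)=P(dZ),\tag{2}$$
where
$$P(g_0,g_1,g_2)=\sum_{i=0}^2(-1)^i\,c(\mu g_0,\dots,\mu g_i,\mu'g_i,\dots,\mu'g_2).$$
Suppose that $G$ acts on $\Omega$ and $c$ is invariant. We write $c(Z)$ for $c(\mu Z)$ with $\mu(g)=gp$. This is independent of $p\in\Omega$, because for two such maps $P$ is invariant and so $P(dZ)=0$.

The basic example is the signed volume of a geodesic tetrahedron. It is a $\mathrm{PGL}_2(\mathbb C)$-invariant cocycle on $\mathbb H^3\cup\mathbb P^1(\mathbb C)$, and $\mathrm{vol}(\infty,0,1,a)=D(a)$. Thus every cycle $Z$ in $\mathrm{SL}_2(\mathbb C)$ has a volume. It is unchanged by conjugation in $\mathrm{GL}_2(\mathbb C)$, changes sign under complex conjugation, and vanishes if the vertices of $Z$ have a common fixed point.

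We need two sources of cycles. The first is purely algebraic and holds over every algebraically closed field of characteristic zero; see [DS] or [Du, Ch. 8].

**Theorem A** (Bloch–Wigner). *If $\xi\in\mathbb Q[\overline{\mathbb Q}]$ and $\partial\xi=0$, there is a cycle $Z_\xi$ in $\mathrm{SL}_2(\overline{\mathbb Q})$, with rational coefficients, whose image under*
$$(g_0,\dots,g_3)\mapsto[\text{cross-ratio of }g_0\infty,\dots,g_3\infty]$$
*equals $\xi$ modulo five term relations. Quadruples with a repeated point are sent to $0$.*

We normalize the cross-ratio of $\infty,0,1,a$ to be $a$. Galois conjugation permutes the five term relations, so
$$\mathrm{vol}(\sigma Z_\xi)=D(\sigma\xi)\qquad\text{for all }\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q).\tag{3}$$

The second source is the quaternionic form of Humbert's volume formula; see [Bo4] or [MR, Theorems 8.2.2 and 11.1.3].

**Theorem B.** *Let $F$ have exactly one complex place, and let $\mathcal Q$ be a quaternion division algebra over $F$ ramified at all real places. The elements of norm one in a maximal order of $\mathcal Q$ act discretely and cocompactly on $\mathbb H^3$. The covolume is $V_F\prod(N\mathfrak p-1)$, the product being over the finite primes ramified in $\mathcal Q$.*

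Such an algebra always exists, since the ramification set need only be non-empty and of even size. Suppose $F\subset\overline{\mathbb Q}$ and $F\not\subset\mathbb R$. Embed $\mathcal Q$ in $M_2(\overline{\mathbb Q})$ as an $F$-algebra, and let $\Lambda$ be a torsion-free subgroup of finite index in the group of Theorem B. The fundamental class of the closed manifold $M=\Lambda\backslash\mathbb H^3$ is represented by an integral cycle in $\Lambda$ of volume $\mathrm{vol}(M)$. Let $Z_F$ be the rational multiple of this cycle that has volume $V_F$.

Put $s(\sigma)=1$, $-1$ or $0$ according as $\sigma|_F$ is the identity, complex conjugation or a real embedding. Then
$$\mathrm{vol}(\sigma Z_F)=s(\sigma)V_F\qquad\text{for all }\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q).\tag{4}$$
In the first case $\sigma$ acts on $\mathcal Q$ as conjugation by a matrix, by the Skolem–Noether theorem. The second case follows from the first by complex conjugation. In the third, $\mathcal Q\otimes_{F,\sigma}\mathbb R$ is Hamilton's algebra, so $\sigma\Lambda$ is conjugate into $\mathrm{SU}(2)$ and fixes a point of $\mathbb H^3$.

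## 4. Continuous cocycles

Let $L$ be a totally imaginary number field and $S$ a finite set of places containing the infinite ones. Put $G_v=\mathrm{SL}_2(L_v)$ and $G_S=\prod_{v\in S}G_v$.

Van Est's theorem identifies the continuous cohomology of $\mathrm{SL}_2(\mathbb C)$ with the invariant forms on $\mathbb H^3$ [BW, IX.5]. In degree 3 it says the following.

**Theorem C.** *A continuous left-invariant cocycle on $\mathrm{SL}_2(\mathbb C)$ agrees on cycles with a real multiple of $\mathrm{vol}$.*

The finite places contribute nothing further. This is also standard, but we include the proof.

**Lemma 1.** *Let $b$ be a continuous left-invariant cocycle on $G_S$ which, in each variable, is right-invariant under $\mathrm{SL}_2(\mathcal O_v)$ for all finite $v\in S$. Let $Z$ be a cycle in $G_S$ whose projections to the complex factors have volume zero. Then $b(Z)=0$.*

*Proof.* Each $G_v$ is perfect, so the Künneth formula gives $H_3(G_S,\mathbb R)=\bigoplus_vH_3(G_v,\mathbb R)$. Hence $b(Z)=\sum_vb(Z_v)$, where $Z_v$ is the projection of $Z$ to $G_v\subset G_S$. For complex $v$ we have $b(Z_v)=0$ by Theorem C.

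For finite $v$, the restriction of $b$ is an invariant cocycle on $\Omega=G_v/\mathrm{SL}_2(\mathcal O_v)$, the set of even vertices of the tree $\mathcal T$ of $G_v$. Write $C(\cdot)$ for the acyclic complex of real combinations of tuples. There are equivariant chain maps, compatible with augmentations,
$$C(G_v)\longrightarrow C^{\rm cell}(\mathcal T)\longrightarrow C(\Omega).$$
The first exists because $C(G_v)$ is free and $\mathcal T$ is contractible. The second fixes each even vertex, sends an odd vertex $o$ to the mean of its neighbours $e'$, and sends the edge from $e$ to $o$ to the mean of the pairs $(e,e')$.

The composite vanishes in degree 3. It is equivariantly homotopic to the natural projection, since its source is free and its target acyclic. So $b(Z_v)=0$. ∎

## 5. Arbitrary cocycles

Keep $L$ and $S$, and put
$$G=\mathrm{SL}_2(L),\qquad \Gamma=\mathrm{SL}_2(\mathcal O_{L,S}),\qquad Y=\Gamma\backslash G_S.$$
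The group $G$ is dense in $G_S$, by weak approximation applied to elementary matrices.

For $p\in\mathbb P^1(L)$, spanned by $u\in L^2$, and for $h\in G_S$, define the height
$$\ell(p,h)=\prod_{\text{all }v}\|h_v^{-1}u\|_v\qquad(h_v=1\text{ for }v\notin S).$$
Here $\|(a,b)\|_v$ is $|a|^2+|b|^2$ at complex places and $\max(|a|_v,|b|_v)$ at finite ones. By the product formula $\ell$ does not depend on $u$. It is continuous in $h$, and $\ell(\tau p,\tau h)=\ell(p,h)$ for $\tau\in\Gamma$. Moreover,
$$\ell(p,h)\,\ell(q,h)\ge1\quad(p\neq q),\qquad\qquad \ell(p,hg)\le N(g)\,\ell(p,h).\tag{5}$$
The first inequality is the product formula for the determinant of two spanning vectors. In the second, $N(g)$ is the product of the operator norms of the $g_v^{-1}$, a continuous function of $g$.

We use the theorems of Minkowski and Mahler in their form for number fields [Bo1, Go].

**Theorem D.** *The group $\Gamma$ is discrete in $G_S$, and $Y$ has a unique $G_S$-invariant probability measure $dh$. For each $h$, only finitely many $p$ have $\ell(p,h)$ below a given bound. The function $\lambda(h)=\min_p\ell(p,h)$ is bounded above, and $\{\lambda\ge\varepsilon\}$ is compact in $Y$ for every $\varepsilon>0$.*

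By a *Hecke average* we mean an operator on functions on $Y$ of the form
$$Tf(h)=\sum_{a\in\Gamma\backslash G}\nu(a)f(ah),$$
where $\nu$ is a finitely supported probability measure on $\Gamma\backslash G$ that is right-invariant under $\Gamma$. Products and convex combinations of Hecke averages are Hecke averages. Every $a\in G$ lies in the support of some $\nu$, because $\Gamma\cap a^{-1}\Gamma a$ contains a congruence subgroup.

The next lemma is a weak form of the equidistribution of Hecke points [BuS, COU]. We prove it by the least norm argument of Alaoglu and Birkhoff [AB].

**Lemma 2.** *Let $f:Y\to\mathbb R$ be continuous with compact support. If $Tf(1)=\kappa$ for every Hecke average $T$, then $\int_Yf=\kappa$.*

*Proof.* Each $T$ is positive, fixes the constants and commutes with right translations. By the uniqueness of $dh$ it preserves integrals. Since $(T\psi)^2\le T(\psi^2)$, it does not increase norms in $L^2(Y)$.

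The closure of the set of all $Tf$ in $L^2(Y)$ is convex and stable under every $T$. Its unique element $f_0$ of least norm is therefore fixed by every $T$, and
$$\int_Y\sum_a\nu(a)\bigl(f_0(ah)-f_0(h)\bigr)^2dh=\int_Y\bigl(T(f_0^2)-2f_0\,Tf_0+f_0^2\bigr)=0.$$
So $f_0$, as a locally integrable function on $G_S$, is left-invariant under the dense subgroup $G$. It is therefore constant almost everywhere, and the constant is $\int f$.

On the other hand, for all $T$ and $h$,
$$|Tf(h)-\kappa|=|Tf(h)-Tf(1)|\le\omega(h):=\sup_{h'\in Y}|f(h'h)-f(h')|.$$
Taking $T_nf\to f_0$ almost everywhere, we get $|\int f-\kappa|\le\omega(h)$ for almost all $h$. By uniform continuity, $\omega(h)\to0$ as $h\to1$. ∎

We can now prove statement **II**.

**Proposition.** *Let $Z$ be a cycle in $\mathrm{SL}_2(\overline{\mathbb Q})$ with $\mathrm{vol}(\sigma Z)=0$ for all $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Then $c(Z)=0$ for every $\mathrm{SL}_2(\overline{\mathbb Q})$-invariant cocycle $c$ on $\mathbb P^1(\overline{\mathbb Q})$.*

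*Proof.* Choose $L$ and $S$ so that the vertices of $Z$ lie in $\Gamma$. Then $Z$ is a cycle in $\Gamma$. Fix $R>\sup\lambda$, and attach to $h\in G_S$ a convex combination of its points of small height:
$$\mu(h)=\frac{\sum_p\max(0,R-\ell(p,h))\,[p]}{\sum_p\max(0,R-\ell(p,h))}.$$
By Theorem D and (5), the denominator is positive and the sums are finite locally uniformly in $h$, so the weights are continuous. We have $\mu(\tau h)=\tau\mu(h)$ for $\tau\in\Gamma$, and $\mu$ is right-invariant under $\mathrm{SL}_2(\mathcal O_v)$ for finite $v\in S$. We study the continuous function
$$f(h)=c\bigl(\mu(hZ)\bigr),\qquad h\in Y.$$

*The support of $f$ is compact.* If $\ell(p,h)\le1/R$, then by (5) every other point has height at least $R$, so $\mu(h)=[p]$. Let $g_0,\dots,g_3$ range over a compact subset of $G_S$, on which $N\le N_0$ say. When $\lambda(h)\le 1/(RN_0)$, all four $\mu(hg_i)$ are the same point $[p]$, and $c(p,p,p,p)=0$. Thus $c(\mu(hg_0),\dots,\mu(hg_3))$ vanishes for $h$ outside a fixed compact subset of $Y$.

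*The integral of $f$ is zero.* By the previous step,
$$b(g_0,\dots,g_3)=\int_Yc\bigl(\mu(hg_0),\dots,\mu(hg_3)\bigr)\,dh$$
is a continuous cocycle on $G_S$. It is left-invariant because $dh$ is invariant, and it inherits the right invariance of $\mu$. The projections of $Z$ to the complex factors are among the cycles $\sigma Z$. Lemma 1 gives $\int f=b(Z)=0$.

*Every Hecke average of $f$ takes the value $c(Z)$ at $1$.* For $a\in\Gamma\backslash G$ and $g\in\Gamma$ put $\mu_a(g)=a^{-1}\mu(ag)$. Since $c$ is invariant under $G$, we have $f(a)=c(\mu_aZ)$. Applying (2) to the maps $g\mapsto g\infty$ and $\mu_a$, we get
$$f(a)-c(Z)=P_a(dZ).$$
For $\tau\in\Gamma$ we have $\mu_a(\tau g)=\tau\mu_{a\tau}(g)$, and so
$$P_a(\tau g_0,\tau g_1,\tau g_2)=P_{a\tau}(g_0,g_1,g_2).$$
As $\nu$ is right-invariant under $\Gamma$, the function $\sum_a\nu(a)P_a$ is $\Gamma$-invariant, and hence vanishes on $dZ$. Therefore $Tf(1)=c(Z)$.

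Lemma 2 now gives $c(Z)=\int f=0$. ∎

## 6. Mahler measure and values of Dedekind zeta functions

The *field of definition* of $\xi\in\mathbb Q[\overline{\mathbb Q}]$ is the fixed field of its stabilizer in $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. The individual terms of $\xi$ need not lie in it. What follows applies equally if $\xi$ is taken modulo five term relations.

Suppose that $\partial\xi=0$ and that this field $F$ has exactly one complex place. The number $D(\sigma\xi)$ depends only on $\sigma|_F$, and it changes sign when $\sigma$ is followed by complex conjugation. So it vanishes whenever $\sigma|_F$ is real. In particular $D(\xi)=0$ if $F\subset\mathbb R$. Otherwise
$$D(\sigma\xi)=s(\sigma)D(\xi)\qquad\text{for all }\sigma.$$

In that case put $t=D(\xi)/V_F\in\mathbb R$. By (3) and (4), the cycle $Z=Z_\xi-tZ_F$ satisfies the hypothesis of the Proposition. Choose a $\mathbb Q$-linear map $\varphi:\mathbb R\to\mathbb Q$ with $\varphi(V_F)=1$. Then $c=\varphi\circ\mathrm{vol}$ is an invariant cocycle on $\mathbb P^1(\overline{\mathbb Q})$. Since $Z_\xi$ and $Z_F$ have rational coefficients,
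$$0=c(Z)=\varphi(D(\xi))-t\,\varphi(V_F)=\varphi(D(\xi))-t.$$
Hence $t\in\mathbb Q$, that is, $D(\xi)\in\mathbb Q\,V_F$.

Applying this to each $\xi_k$, and using Theorems 1 and 2, we have proved the theorem of Boyd and Rodriguez-Villegas.

**Theorem 3.** *Let $A\in\mathcal A$, with $w_k$ and $\xi_k$ as in §2. Suppose that, for every $k$, we have $x(w_k)\wedge y(w_k)=0$ and the field of definition $F_k$ of $\xi_k$ has exactly one complex place. Then*
$$\pi\,\mathrm m(A)=\sum_kr_kV_{F_k}\qquad\text{with}\quad r_k=\frac{\epsilon_kD(\xi_k)}{2V_{F_k}}\in\mathbb Q.$$

## 7. Final remarks

1) Galois descent is avoided because $\xi$ is never rewritten with terms in $F$. In [BRV, Example 1], for instance, $F$ is quartic while the terms of $\xi$ lie in $F(\zeta_3)$. We simply compare $Z_\xi$ and $Z_F$ over a field $L$ large enough for both.

2) The Proposition assumes nothing about the number of complex places. Suppose that $\partial\xi_i=0$ and that the vectors $(D(\sigma\xi_i))_\sigma$ satisfy a non-trivial real linear relation with coefficients $t_i$. Then $\sum t_i\,\varphi(D(\sigma\xi_i))=0$ for all $\sigma$ and all $\mathbb Q$-linear $\varphi:\mathbb R\to\mathbb Q$. This is a rational linear system for the $t_i$, so the vectors are already dependent over $\mathbb Q$.

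3) Like the original proof, this one gives no bound for the height of $r_k$. The question about such a bound raised in [BRV] is not addressed here.

## References

[AB] L. Alaoglu and G. Birkhoff, *General ergodic theorems*, Ann. of Math. 41 (1940), 293–309.

[BS] U. Bader and R. Sauer, *Higher Kazhdan property and unitary cohomology of arithmetic groups*, arXiv:2308.06517.

[Bo1] A. Borel, *Some finiteness properties of adele groups over number fields*, Publ. Math. IHÉS 16 (1963), 5–30.

[Bo2] A. Borel, *Stable real cohomology of arithmetic groups*, Ann. Sci. École Norm. Sup. 7 (1974), 235–272.

[Bo3] A. Borel, *Cohomologie de $SL_n$ et valeurs de fonctions zêta aux points entiers*, Ann. Scuola Norm. Sup. Pisa 4 (1977), 613–636.

[Bo4] A. Borel, *Commensurability classes and volumes of hyperbolic 3-manifolds*, Ann. Scuola Norm. Sup. Pisa 8 (1981), 1–33.

[BW] A. Borel and N. Wallach, *Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups*, 2nd ed., Amer. Math. Soc., 2000.

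[BY] A. Borel and J. Yang, *The rank conjecture for number fields*, Math. Res. Lett. 1 (1994), 689–699.

[BRV] D. W. Boyd and F. Rodriguez-Villegas, with an appendix by N. M. Dunfield, *Mahler's measure and the dilogarithm (II)*, arXiv:math/0308041.

[BuS] M. Burger and P. Sarnak, *Ramanujan duals II*, Invent. Math. 106 (1991), 1–11.

[COU] L. Clozel, H. Oh and E. Ullmo, *Hecke operators and equidistribution of Hecke points*, Invent. Math. 144 (2001), 327–351.

[De] C. Deninger, *Deligne periods of mixed motives, K-theory and the entropy of certain $\mathbb Z^n$-actions*, J. Amer. Math. Soc. 10 (1997), 259–281.

[Du] J. L. Dupont, *Scissors Congruences, Group Homology and Characteristic Classes*, World Scientific, 2001.

[DS] J. L. Dupont and C.-H. Sah, *Scissors congruences II*, J. Pure Appl. Algebra 25 (1982), 159–195.

[Go] R. Godement, *Domaines fondamentaux des groupes arithmétiques*, Séminaire Bourbaki 1962/63, exp. 257.

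[GM] A. Guilloux and J. Marché, *Volume function and Mahler measure of exact polynomials*, arXiv:1804.01395.

[He] J. O. Hesse, *Borel's computation of the ranks of K-theory revisited*, arXiv:2610.26885.

[MR] C. Maclachlan and A. W. Reid, *The Arithmetic of Hyperbolic 3-Manifolds*, Springer, 2003.

[NY] W. D. Neumann and J. Yang, *Bloch invariants of hyperbolic 3-manifolds*, Duke Math. J. 96 (1999), 29–59.

[Su] A. A. Suslin, *$K_3$ of a field, and the Bloch group*, Proc. Steklov Inst. Math. 183 (1991), 217–239.

[Ve] T. N. Venkataramana, *Cohomology of compact locally symmetric spaces*, Compositio Math. 125 (2001), 221–253.

[Za] D. Zagier, *Hyperbolic manifolds and special values of Dedekind zeta-functions*, Invent. Math. 83 (1986), 285–301.
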